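# A one-inequality proof of the Li–Chen–Jin bounds on the cost of a user equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Chen and Jin recently proved computable two-sided bounds on the total cost of a Wardrop user equilibrium, valid at any feasible flow. We give a shorter, self-contained proof of the strongest form of their theorem, with general backward costs and the refined lower bound. The hypotheses and constants are unchanged. The proof compares the equilibrium with a scaled copy $(1+\lambda)x$ of the computed flow $x$. This yields one inequality, valid for every real $\lambda$. The value $\lambda=0$ gives the energy bound, positive $\lambda$ give the upper bound, and negative $\lambda$ give the lower bounds.

## 1. Previous results and what is new

A traffic assignment algorithm returns a feasible flow with a small convergence gap. We want to know what this implies about the total cost of the exact equilibrium.

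Wu and Möhring [8, Lemma 1] showed that, for Lipschitz costs, the error in total cost is at most of the order of the square root of the gap. Cheng and Jiang [2] obtained tight cost ratios for multiplicative $\varepsilon$-equilibria with polynomial costs.

Li, Chen and Jin [5] proved explicit bounds for all smooth convex nondecreasing link costs. Their result comes in three layers:

- Theorem 1 uses the gap at the computed link costs.
- Theorem 2 allows the gap to be measured at a second cost vector, the *backward cost*.
- Proposition 2 sharpens the lower bound of Theorem 2.

The proof in [5] is the only one I know. It first bounds the energy of the flow error, using a perturbation inequality of Dafermos and Nagurney [4]. A second argument turns this into a bound on the cost error. The four interval endpoints are then estimated, and a further argument gives the refined lower bound.

**What is new here is the proof.** We observe that the energy argument still works when the flow error $x-y$ is replaced by $(1+\lambda)x-y$, because scaling $x$ does not affect its unused links. With this parameter, the energy argument proves all three layers at once. The complete proof is Section 3, and it uses no result from [5]. Section 4 compares the two proofs. Section 5 contains two complements that the proof does not need.

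The scaling idea has precedents. Comparing an equilibrium with a flow for scaled demand underlies the bicriteria bounds of Roughgarden and Tardos [7] and of Correa, Schulz and Stier-Moses [3]. Combining an energy with a free multiple of the desired output is familiar from finite element output bounds [6]. A multiplier on the equilibrium condition, the role played below by $1+2\lambda$, also appears in [2].

## 2. The theorem

Let $A$ be a finite set of links, and let $X\subseteq[0,\infty)^A$ be the nonempty polytope of feasible link flows. Each link cost $t_a:[0,\infty)\to\mathbb R$ is continuously differentiable, convex and nondecreasing. Write
$$
t(v)=(t_a(v_a))_{a\in A},\qquad S(p)=\min_{v\in X}p\cdot v .
$$
A flow $y\in X$ is an *equilibrium* if $t(y)\cdot(v-y)\ge0$ for all $v\in X$. Its total cost is $J=t(y)\cdot y$. Equilibria exist and all have the same total cost [1]. The proof uses neither fact, since it applies to each equilibrium separately.

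Fix a flow $x\in X$ and a backward cost $\bar c\in\mathbb R^A$. Put
$$
c=t(x),\qquad r=c-\bar c,\qquad G=\bar c\cdot x-S(\bar c)\ge0,\qquad C=c\cdot x-\tfrac12\,r\cdot x .
$$
In the notation of [5], $x=\hat x$, $y=x^*$, $c\cdot x=\mathrm{TSTT}(\hat x)$ and $S(c)=\mathrm{SPTT}(\hat x)$.

The remaining constants of [5] are defined from the chord slopes
$$
s_a(z)=\frac{t_a(x_a+z)-t_a(x_a)}{z}\quad(z\ge-x_a,\ z\neq0),\qquad s_a(0)=t_a'(x_a).
$$
Since $t_a$ is nondecreasing and convex, **$s_a$ is nonnegative and nondecreasing**.

Let $Q=\{a: x_a>0,\ r_a\ne0\}$, and put $\mu_a=s_a(-x_a)$ for $a\in Q$. As in [5], assume
$$
r_a\ge0\ \text{ whenever } x_a=0,\qquad \mu_a>0\ \text{ for all } a\in Q. \tag{H}
$$
The second condition is written "$R<\infty$" in [5]. Define nonnegative numbers $R$, $\varrho$ and $E_{\max}$ by
$$
R^2=\sum_{a\in Q}\frac{r_a^2}{\mu_a},\qquad \varrho^2=G+\frac{R^2}{4},\qquad E_{\max}=\Bigl(\frac R2+\varrho\Bigr)^2 .
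$$
If $t_a$ is constant, put $\bar\sigma_a=0$. Otherwise $t_a$ is unbounded, so there is a least $\bar z_a\ge0$ with $s_a(\bar z_a)\bar z_a^2\ge E_{\max}$, and we put $\bar\sigma_a=s_a(\bar z_a)$. The *externality weight* is
$$
\psi=\Bigl(\sum_a\bar\sigma_ax_a^2\Bigr)^{1/2}.
$$

**Theorem (Li, Chen and Jin [5]).** *Assume (H). Let $y$ be any equilibrium, with total cost $J$ and energy $E=(c-t(y))\cdot(x-y)$. Then:*

*(a)* $\ 0\le E\le E_{\max}$.

*(b)* $\ C-\psi\varrho-\varrho^2\le J\le C+\psi\varrho$.

*(c)* $\ S(c)-\tfrac12 r\cdot x-\psi\varrho\le J\le S(c)+\tfrac12 r\cdot x+\psi\varrho+G-S(r)$.

*(d)* $\ J\ge C-\varrho^2-\psi^2/4$. *If $\psi\ge2\varrho$, then $J\ge C-\psi\varrho$.*

Parts (a)–(c) are Theorem 2 of [5], where the intervals in (b) and (c) are called $I_{\mathrm T}$ and $I_{\mathrm S}$. Part (d) is the refined bound of Proposition 2 of [5].

For $\bar c=c$, condition (H) is automatic, $\varrho=\sqrt G$ and $C=c\cdot x=S(c)+G$. Parts (b) and (d) then give Theorem 1 of [5], including its optimal lower offset $p^*(\psi,G)$.

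## 3. Proof

Put
$$
\delta=x-y,\qquad M=t(y)\cdot\delta,\qquad \sigma_a=s_a(y_a-x_a),\qquad \|v\|=\Bigl(\sum_a\sigma_av_a^2\Bigr)^{1/2}.
$$
Then $M\ge0$, because $y$ is an equilibrium. Also $c_a-t_a(y_a)=\sigma_a\delta_a$, so $E=\|\delta\|^2\ge0$.

**Step 1: the inequality.** Let $\lambda\in\mathbb R$ and $v=(1+\lambda)x-y=\delta+\lambda x$. Where $x_a=0$ we have $r_av_a=-r_ay_a\le0$. On $Q$ we have $\mu_a\le\sigma_a$, since $s_a$ is nondecreasing. The Cauchy–Schwarz inequality therefore gives
$$
r\cdot v\le\sum_{a\in Q}r_av_a\le R\,\|v\| .
$$
Moreover $\bar c\cdot\delta\le G$, because $y\in X$. Expanding $\|v\|^2$, and using $c=\bar c+r$ and $t(y)\cdot x=J+M$, we get
$$
\begin{aligned}
\|v\|^2-\lambda^2\|x\|^2
&=c\cdot(\delta+2\lambda x)-t(y)\cdot(\delta+2\lambda x)\\
&=\bigl[\bar c\cdot\delta+r\cdot v+2\lambda C\bigr]-\bigl[M+2\lambda(J+M)\bigr]\\
&\le G+R\|v\|-(1+2\lambda)M-2\lambda(J-C).
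\end{aligned}
$$
Adding $R^2/4$ and rearranging,
$$
\boxed{\ \bigl(\|\delta+\lambda x\|-R/2\bigr)^2+(1+2\lambda)M+2\lambda(J-C)\ \le\ \varrho^2+\lambda^2\|x\|^2.\ } \tag{1}
$$

**Step 2: $\lambda=0$.** Here (1) reads $(\sqrt E-R/2)^2+M\le\varrho^2$. This gives (a), and also $M\le\varrho^2$.

It follows that $\sigma_a\le\bar\sigma_a$ on every link. Indeed, if $\sigma_a>\bar\sigma_a$, then $t_a$ is nonconstant, and monotonicity of $s_a$ forces $y_a-x_a>\bar z_a\ge0$. Hence $E\ge\sigma_a\delta_a^2>\bar\sigma_a\bar z_a^2\ge E_{\max}$, contradicting (a).

Thus $\|x\|\le\psi$. Dropping the square in (1) leaves
$$
(1+2\lambda)M+2\lambda(J-C)\le\varrho^2+\lambda^2\psi^2\qquad\text{for all }\lambda\in\mathbb R. \tag{2}
$$

**Step 3: reading off the bounds.** By (2), the polynomial $\psi^2\lambda^2-2(J+M-C)\lambda+\varrho^2$ is at least $M\ge0$ for every real $\lambda$. So its discriminant is nonpositive (also when $\psi=0$), that is,
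$$
|J+M-C|\le\psi\varrho. \tag{3}
$$

Part (b) follows from (3) and $0\le M\le\varrho^2$.

The lower bound in (c) follows from (3) and $M=c\cdot\delta-E\le c\cdot x-S(c)$. The upper bound in (c) follows from that in (b), because $C=S(\bar c)+G+\tfrac12r\cdot x$ and $S(\bar c)+S(r)\le S(c)$.

For (d), note that the term $(1+2\lambda)M$ can be dropped from (2) whenever $\lambda\ge-\tfrac12$. Taking $\lambda=-\tfrac12$ gives $C-J\le\varrho^2+\psi^2/4$. If $\psi\ge2\varrho>0$, taking $\lambda=-\varrho/\psi$ gives $C-J\le\psi\varrho$. If $\varrho=0$, this last bound is already in (b). ∎

## 4. Comparison with the original proof

Several ingredients come from [5] and are reproved above: the margin $M$, the secant slopes with their bounds $\mu_a\le\sigma_a\le\bar\sigma_a$, and the case $\lambda=0$ of Step 1. That case is Part I of the three-part proof of Theorem 2 in [5, Appendix B].

The table shows what becomes of the rest of the original argument.

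| In [5] | Here |
|---|---|
| Lemma B.2 and Step 4 prove $\sigma_a\le\bar\sigma_a$ in four cases. | One contradiction, from monotonicity of $s_a$. |
| Step 5 separates the links into three classes, completes squares link by link with the unknown $\sigma_a$ in denominators, introduces a shifted cost error $\omega$ and its dual norm $q$, and applies Cauchy–Schwarz again. | The discriminant of (2). Nothing is divided by $\sigma_a$, so flat links need no separate treatment. |
| Step 6 derives four endpoint estimates separately. | All four are read from (3). |
| The proof of Proposition 2 reopens Step 5, introduces an unknown radius $\varrho_\sigma$, maximizes over $q\le\varrho_\sigma$, and uses monotonicity in $\varrho_\sigma$. | Two substitutions in (2). |

The new proof also explains the threshold $\psi=2\varrho$ in the refined bound. Discarding $(1+2\lambda)M$ amounts to testing the equilibrium costs on the flow $(1+2\lambda)x$, which carries $1+2\lambda$ times the demand. The best multiple for the lower bound is $1-2\varrho/\psi$. When this is negative, the best admissible multiple is zero, and this gives the offset $\varrho^2+\psi^2/4$.

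## 5. Two complements

In this section $\bar c=c$, so $C=c\cdot x$ and $G=c\cdot x-S(c)$.

### 5.1 The bounds are attained

Li, Chen and Jin show that no bounds depending only on $C$, $\psi$ and $G$ can be better [5, Corollary 3]. Their affine examples merge into one family, which we record for completeness.

Fix $\psi,G>0$ and a number $h\ge-\psi/2$ with $0<h^2\le G$. Let link $0$ have cost $t_0(u)=u$, and take three origin–destination pairs.

1. The first has demand $\min(\psi,\psi+h)$ and must use link $0$.
2. The second has demand $|h|$ and chooses between link $0$ and a bypass of constant cost $\psi+h$.
3. The third has demand $1$ and chooses between two links of constant costs $0$ and $G-h^2$.

In $x$, the second pair uses the bypass if $h>0$ and link $0$ if $h<0$, and the third pair uses its second link. In $y$, both pairs make the opposite choice.

Then $x_0=\psi$, so the externality weight is $\psi$. The gap of $x$ is $h^2+(G-h^2)=G$. Since $y_0=\psi+h$, the flow $y$ is an equilibrium. For either sign of $h$, adding up the costs gives
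$$
J-C=\psi h+h^2-G .
$$
The choice $h=\sqrt G$ attains the upper bound in (b). The choice $h=-\min(\sqrt G,\psi/2)$ attains the best applicable bound in (d).

### 5.2 Scaling without convexity

The same scaling gives a certificate that involves no slopes. The proof is a rectangle comparison in the style of [3].

**Proposition.** *Let the $t_a$ be arbitrary nondecreasing functions, let $x\in X$ have gap $G$, and let $J$ be the total cost of an equilibrium $y$. Then, for $0<\varepsilon\le1$,*
$$
x\cdot t\bigl((1-\varepsilon)x\bigr)-\frac G\varepsilon\ \le\ J\ \le\ x\cdot t\bigl((1+\varepsilon)x\bigr)+\frac G\varepsilon .
$$

*Proof.* Let $\eta=\pm\varepsilon$ and $u=(1+\eta)x$. Since $t(y)\cdot u\ge(1+\eta)J$ and $c\cdot(x-y)\le G$,
$$
(t(y)-c)\cdot(u-y)\ge\eta(J-C)-G .
$$
On each link,
$$
\bigl(t_a(y_a)-c_a\bigr)(u_a-y_a)\le\bigl(t_a(u_a)-c_a\bigr)(u_a-x_a).
$$
To see this, note that the right side is nonnegative. The left side is nonpositive unless $y_a$ lies between $x_a$ and $u_a$. In that case each factor on the left is at most the corresponding factor on the right in absolute value.

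Summing over the links gives $\eta(J-C)-G\le\eta\,(x\cdot t(u)-C)$, that is, $\eta\,(J-x\cdot t(u))\le G$. The two signs of $\eta$ give the two bounds. ∎
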